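\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Witt}{\mathrm{Witt}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Transfer of L-Classes along Quasifibrations]
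{Transfer of L-Classes along Quasifibrations of Singular Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 55R12, 55R65, 57R20, 57R67, 57N80}
\keywords{Witt Spaces, Transfer, L-Classes, Quasifibrations, Block Bundles, Assembly}

\begin{abstract}
Banagl proved that the transfer of a PL block bundle with closed manifold
fiber sends the L-class of a Witt base to the L-class of the total space,
multiplied by a cohomology class. We determine how far the block bundle
structure can be dispensed with. For quasifibrations whose total space is
stratified by the preimages of the strata of the base, we prove the formula,
together with an integral refinement in L-homology, under a condition on the
critical set. This condition holds for all block bundles, and for all
aspherical fibers with Farrell--Jones fundamental group. We then show that the
formula holds throughout the fiber homotopy type of a block bundle and its
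pullbacks if and only if the fiberwise assembly map is rationally split
injective. In particular, it fails for every simply connected fiber of
positive dimension, and its validity for all aspherical fibers is equivalent
to the Novikov conjecture for groups with finite classifying space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map $p:X\to B$ whose homotopy fiber is an oriented Poincar\'e complex of
dimension $d$ has a transfer $p^!:H_k(B;\Q)\to H_{k+d}(X;\Q)$, dual to
integration over the fiber. If $X$ and $B$ are closed, compatibly oriented
manifolds, then Poincar\'e duality shows that their homological $L$-classes
satisfy
\begin{equation}\label{equ.main}
p^!L_*(B)=\ell\cap L_*(X)
\end{equation}
for a cohomology class $\ell$, namely $\ell=p^*L^*(B)\cdot L^*(X)^{-1}$.
No bundle structure plays a role in this.

The $L$-classes of Goresky, MacPherson and Siegel \cite{siegel} are defined
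for Witt spaces, among them all pure-dimensional compact complex varieties.
Here Poincar\'e duality is unavailable, and the existence of $\ell$ is a
substantial statement. Banagl \cite{banagl} proved it when $X$ is the total
space of an oriented PL block bundle $\xi$ with closed manifold fiber. In that
case $\ell=L^*(\nu_\xi)$, where $\nu_\xi$ is the stable vertical normal
bundle. He obtained this from the identity $\xi^![B]_\LL=[X]_\LL$ for the
$L$-homology orientations of Banagl, Laures and McClure \cite{blm}. Later work
treats $\mathrm{KO}[\frac12]$-orientations \cite{banaglko} and, by analytic
methods, locally trivial bundles with Witt fibers \cite{abp}. These transfer
theorems require $X$ to be locally or blockwise a product. Since $p^!$ sees
only the fiber homotopy type, one may ask how much of this structure is needed.

We retain two features of a bundle. Every point inverse is to be equivalent to
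the homotopy fiber, and $X$ is to be stratified by the preimages of the strata
of $B$. We call a semialgebraic map with these properties a \emph{stratified
quasifibration} (Definition \ref{def.sqf}). Relative to a triangulation of $B$
it has a \emph{critical set}, consisting of the points where the preimage of
some simplex fails to be an oriented homology manifold. A block bundle admits a
projection that is a stratified quasifibration with empty critical set. In
general, however, the singularities of $X$ need not be PL equivalent to those
of any block bundle over $B$ (Example \ref{ex.milnor}). Our first result is the
following (Proposition \ref{prop.ic}, Theorems \ref{thm.integral} and
\ref{thm.lclass}).

\begin{thm*}
Let $p:X\to B$ be a stratified quasifibration over a closed Witt space. Then
$X$ is a Witt space. Suppose that the critical set lies in a closed
semialgebraic set $C\subset X$ such that, for every simplex $\sigma$ of $B$, the
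components of $C\cap p^{-1}(\sigma)$ are aspherical, are $\pi_1$-injective in
$p^{-1}(\sigma)$, and have fundamental groups satisfying the Farrell--Jones
conjecture. Then there is a transfer on homology with coefficients in the
periodic $L$-spectrum of $\Q$ that sends the fundamental class of $B$ to that of
$X$, and \eqref{equ.main} holds for some $\ell=1+\cdots\in H^{4*}(X;\Q)$.
\end{thm*}

For a block bundle with any closed manifold fiber we may take
$C=\varnothing$. Then $\ell=L^*(\nu_\xi)$, and we recover Banagl's formula. At
the other extreme, $C=X$ is allowed whenever the fiber is aspherical with
hyperbolic or CAT(0) fundamental group. For such fibers the identity
$\xi^![B]_\LL=[X]_\LL$ also extends, in its original form, to every stratified
quasifibration that is fiber homotopy equivalent to $\xi$
(Corollary \ref{cor.witt}).

One would like to drop the hypothesis on the critical set altogether. This
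turns out to be impossible, even if all point inverses are spheres and $p$ is
locally trivial over each stratum (Example \ref{ex.spheres}). The exact
obstruction is the following (Theorem \ref{thm.criterion}).

\begin{thm*}
Let $\xi$ be an oriented PL block bundle with closed manifold fiber over a
compact polyhedron. Consider all stratified quasifibrations over closed Witt
spaces that are fiber homotopy equivalent to a pullback of $\xi$. The following
are equivalent.
\begin{enumerate}
\item Each of them satisfies \eqref{equ.main} with $\ell$ the pullback of
$L^*(\nu_\xi)$.
\item Each of them satisfies \eqref{equ.main} with some class $\ell$.
\item The fiberwise $L$-theory assembly map of $\xi$ is rationally split
injective, as a map of local systems.
\end{enumerate}
\end{thm*}

\begin{cor*}
For every simply connected closed oriented PL manifold of positive dimension,
there is a stratified quasifibration with this homotopy fiber for which no
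class $\ell$ satisfies \eqref{equ.main}. A class $\ell$ exists for all
stratified quasifibrations with aspherical fiber if and only if the Novikov
conjecture holds for all groups with finite classifying space.
\end{cor*}

The implication from (3) to (2) does not need a block bundle in the fiber
homotopy type. We prove the converse only when there is one.

The geometric pullback of Witt cycles used in \cite{banagl} is not available
for quasifibrations, and we pull back sheaves instead. This operation fails to
commute with Verdier duality, but the error is acyclic along each fiber for all
local coefficients. Hence the transfer formula holds after fiberwise assembly,
for every fiber (Theorem \ref{thm.assembled}). Conversely, we use surgery to
turn an element in the kernel of assembly into a counterexample.

The description of $L$-homology by local algebra and constructible sheaves is
due to Ranicki \cite{ranicki}, Woolf \cite{woolf} and Lurie \cite{lurie}.
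Theorem \ref{thm.assembled} has predecessors in the work of L\"uck and Ranicki
\cite{lr} on the symmetric signature of bundles, in the family signature
theorem \cite{rw}, and in the twisted signature formulae of Banagl, Cappell and
Shaneson \cite{bcs}. That $L$-classes vary within a stratified homotopy type is
known from Cappell and Weinberger \cite{cw}. Our counterexamples rest on
Quinn's surgery on block bundles \cite{quinn} and Mazur's stable equivalence
theorem \cite{mazur}.

\section{Stratified Quasifibrations}\label{sec.qf}

Apart from open subsets and strata, our spaces are compact semialgebraic sets,
and maps are continuous and semialgebraic. This includes compact polyhedra and
PL maps. Homology has rational coefficients unless stated otherwise. For
$p:X\to B$ and $Z\subset B$ we write $X_Z=p^{-1}(Z)$. Given a triangulation of
$B$, the preimages $X_\sigma$ of the closed simplices are the \emph{blocks} of
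$p$.

The map $p$ is a \emph{quasifibration} if each fiber $X_b$ maps to the homotopy
fiber over $b$ by a weak equivalence. For any $p$, local conic structure gives
arbitrarily small contractible open neighborhoods $U$ of $b$ for which
$X_b\subset X_U$ is a homotopy equivalence. Moreover, a map over $B$ is a weak
equivalence if it is one over all members of a basis of open sets \cite{di}.
This has two consequences.
\begin{enumerate}
\item[(Q1)] A map over $B$ that is an equivalence on every fiber is an
equivalence. Its source is a quasifibration if and only if its target is.
\item[(Q2)] Every base change of a quasifibration is a homotopy pullback and a
quasifibration. In particular, $X_b\subset X_Z$ is an equivalence whenever $Z$
is a contractible open or closed semialgebraic set containing $b$.
\end{enumerate}

A quasifibration is \emph{oriented}, of fiber dimension $d$, if its fibers are
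$d$-dimensional Poincar\'e complexes with a locally constant choice of integral
fundamental classes. Evaluation on these classes is a morphism
\[ \textstyle\int_p:\ p_*\Q_X\longrightarrow\Q_B[-d]; \]
all sheaf functors are derived. The dual of the induced map on cohomology is
the transfer $p^!$. For a block bundle this is the usual transfer $\xi^!$. A
\emph{fiber homotopy equivalence} from $p$ to $p'$ is a homotopy equivalence
$h:X\to X'$, together with a homotopy $p'h\simeq p$, that preserves the
orientations of the homotopy fibers.

\begin{defn}\label{def.sqf}
Let $B$ be a closed Witt space of dimension $n$. An oriented quasifibration
$p:X\to B$ of fiber dimension $d$ is \emph{stratified} if the pseudomanifold
$B$ has a semialgebraic stratification whose strata $S$ satisfy
$\dim X_S=\dim S+d$, and such that the sets $X_S$ stratify $X$ as a
topological pseudomanifold.
\end{defn}

Triangulations of $B$ will be taken compatible with the strata.

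\begin{defn}
Let $p$ be an oriented quasifibration and $K$ a triangulation of its base. For
an oriented $k$-simplex $\sigma$, the class
$p^![\sigma]\in H_{k+d}(X_\sigma,X_{\partial\sigma})$ defines a morphism
\begin{equation}\label{equ.localpd}
\Q_{X_\sigma-X_{\partial\sigma}}[k+d]\longrightarrow\omega_{X_\sigma}
\end{equation}
to the dualizing complex. The \emph{critical set} of $p$ relative to $K$ is
the union, over all $\sigma$, of the supports of the cones of these morphisms.
\end{defn}

Thus a point is noncritical if, near it, every block $X_\sigma$ is a manifold
with boundary $X_{\partial\sigma}$, oriented by $p^![\sigma]$.

\begin{lemma}\label{lem.hat}
Let $\xi$ be an oriented PL block bundle with closed manifold fiber over a
finite simplicial complex $K$. Denote its total space by $E$, its blocks by
$E_\sigma$, and the dual cone of $\sigma$ by $\sigma^*$. Put
\[ \widehat E=\bigcup_\sigma E_\sigma\times\sigma^*\subset E\times|K|. \]
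The projection $\widehat E\to E$ is homotopic to a PL homeomorphism. The
projection $r:\widehat E\to|K|$ is an oriented quasifibration, each fiber of
which is some $E_\sigma$. The blocks of $r$ form a block bundle equivalent to
$\xi$, and its critical set is empty. If $|K|$ is a closed Witt space, then $r$
is stratified.
\end{lemma}
\begin{proof}
The polyhedron $\widehat K=\bigcup\sigma\times\sigma^*$ consists of the pairs
$(x,m)$ such that the barycentric coordinates of $m$ are maximal at all
vertices of the carrier of $x$. The map $(x,m)\mapsto\frac12(x+m)$ is a PL
homeomorphism $\widehat K\to|K|$. Indeed, $m$ is recovered by truncating the
coordinates of $x+m$ at the unique level that makes their sum $1$. This
homeomorphism is homotopic to $\pr_1$, and $\frac12(x+m)$ has the same carrier
as $m$. Now $\widehat E$ is the pullback of $\xi$ along
$\pr_1:\widehat K\to|K|$ in the sense of Casson \cite{casson}. Homotopy
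invariance of pullbacks gives the assertions about $\widehat E\to E$ and about
the blocks of $r$.

The map $r$ is the projection of the homotopy colimit of the diagram of
equivalences $\sigma\mapsto E_\sigma$. So it is a quasifibration by Quillen's
lemma \cite[\S1]{quillen}. Finally, a block bundle is trivial over each closed
star. Thus $\widehat E$ is locally homeomorphic to $|K|\times\mathbb{R}^d$, by
homeomorphisms that preserve blocks. The remaining assertions follow.
\end{proof}

From now on, we regard block bundles as quasifibrations by means of this lemma.

\begin{example}\label{ex.milnor}
Milnor's manifolds $N=L(7,1)\times S^4$ and $N'=L(7,2)\times S^4$ are
$h$-cobordant, but are distinguished by Reidemeister torsion \cite{milnor}. By
the $s$-cobordism theorem, $N'\times S^1\cong N\times S^1$. This gives a circle
bundle $w:N'\times S^1\to N$. The space $X=\Sigma N'\times S^1$ is the double
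mapping cylinder of the projection $N'\times S^1\to S^1$. Apply $w$ on each
level of the cylinder and collapse the two ends to obtain $p:X\to\Sigma N$.
Since $\pi_1N$ is finite, each fiber of $p$ projects to $S^1$ with degree
$\pm1$. By (Q1), $p$ is a stratified quasifibration with fiber $S^1$. But $X$
is not PL homeomorphic to the total space of a circle block bundle over
$\Sigma N$, because its singular points have link $\Sigma N'$ and not
$\Sigma N$.
\end{example}

\section{Constructible Sheaves and Assembly}\label{sec.sheaves}

Let $\cD(Y)$ be the stable $\infty$-category of bounded, semialgebraically
constructible complexes of $\Q$-sheaves on $Y$. Let $\cD_K(Y)$ be the
subcategory of complexes constructible for a triangulation $K$. We use the
Poincar\'e structure
\[ Q_Y(\cF)=\hom\big(\Gamma(Y;\cF\otimes\cF),\Q\big)^{hC_2}, \]
whose duality is Verdier duality $\DD$. An $n$-dimensional Poincar\'e object is
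a complex with a nondegenerate symmetric pairing
$\cF\otimes\cF\to\omega_Y[-n]$. Direct images are Poincar\'e functors.

We need the following properties of the $L$-spectrum $\bL$ of a Poincar\'e
category \cite{cdh}. It commutes with filtered colimits, vanishes on metabolic
categories, and turns a shift of $Q$ into a suspension. If
$\cA\subset\mathcal C$ is thick and closed under duality, then
$\bL(\cA)\to\bL(\mathcal C)\to\bL(\mathcal C/\cA)$ is a fiber sequence. Put
\[ W(Y)=\bL(\cD(Y)),\qquad W_k(Y)=\pi_kW(Y),\qquad \LL=W(\mathrm{pt}). \]
Thus $\LL$ is the periodic $L$-spectrum of $\Q$. The double shift of complexes
induces a periodicity of degree $4$ that commutes with all functors used below.
After rationalization, our spectra and maps therefore become linear over the
graded field $\Lambda=\Q[t^{\pm1}]$, $|t|=4$. The signature identifies $\LL_\Q$
with $\Lambda$.

\begin{lemma}\label{lem.excision}
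Let $p:X\to B$ be a map and $K$ a triangulation of $B$. Let $\cA\subset\cD(X)$
be a thick subcategory, closed under $\DD$ and under $-\otimes\Q_{X_Z}$ for all
subcomplexes $Z$. Write $\cA_Z$ for its objects supported on $X_Z$. Then
\[ \colim_{\sigma\in K}\bL(\cA_\sigma)\simeq\bL(\cA),\qquad
\colim_{\sigma\in K}\bL(\cD(X_\sigma)/\cA_\sigma)\simeq\bL(\cD(X)/\cA). \]
\end{lemma}
\begin{proof}
Suppose that $Z$ is obtained from $Z'$ by attaching $\sigma$. Extension by zero
identifies both $\cA_Z/\cA_{Z'}$ and $\cA_\sigma/\cA_{\partial\sigma}$ with the
category of objects of $\cA$ whose stalks vanish outside
$X_\sigma-X_{\partial\sigma}$, with the restriction of $Q_X$. Hence
$Z\mapsto\bL(\cA_Z)$ takes the attachment of a simplex to a pushout. The first
equivalence follows by induction. The second follows by applying the first to
$\cA$ and $\cD(X)$ and taking cofibers.
\end{proof}

The next fact is known for PL sheaves \cite{woolf,lurie}. We include the short
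proof, which covers the semialgebraic case.

\begin{prop}\label{prop.homology}
There are natural equivalences $\bL(\cD_K(Y))\simeq W(Y)\simeq Y_+\wedge\LL$.
\end{prop}
\begin{proof}
An elementary collapse removes a half-space $U$ consisting of two open
simplices. The corresponding quotient of $\cD_K$ consists of the complexes on
$U$ that are constant on both. Those with $\Gamma_c(U;-)=0$ are exactly the
constant ones. They form a Lagrangian, so the quotient is metabolic. Therefore
global sections induce $\bL(\cD_K(\sigma))\simeq\LL$, and
Lemma \ref{lem.excision} gives $\bL(\cD_K(Y))\simeq Y_+\wedge\LL$. As $\cD(Y)$
is the filtered union of the $\cD_K(Y)$, the map $W(Y)\to\LL$ is an equivalence
for contractible $Y$. Now apply Lemma \ref{lem.excision} to $\cD(Y)$.
\end{proof}

Let $Y$ be a closed $n$-dimensional Witt space. We normalize its middle
perversity intersection complex $IC_Y$ to be $\Q$, in degree $0$, on the top
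stratum. The orientation extends uniquely to a nondegenerate symmetric pairing
on $IC_Y$. This defines the \emph{fundamental class} $[Y]_W\in W_n(Y)$. By
\cite[\S5]{woolf}, these classes give a transformation of homology theories
$\Omega^\Witt_*(-)\to W_*(-)$, and rationally
\begin{equation}\label{equ.lclass}
[Y]_W=\sum_iL_{n-4i}(Y)\,t^i .
\end{equation}
On a point the transformation is bijective in positive degrees and injective in
degree zero \cite{siegel}.

Local systems of $\Q$-vector spaces are allowed to have infinite rank. Let
$\cK(Y)\subset\cD(Y)$ consist of the $\cG$ with $\Gamma(Y;\cL\otimes\cG)=0$ for
every local system $\cL$. These subcategories are preserved by direct images.
For a map $p:X\to B$, let
\[ \cN=\cN(p)=\{\cG\in\cD(X):\ \cG|_{X_b}\in\cK(X_b)\text{ for all }b\in B\}. \]

\begin{lemma}\label{lem.null}
The category $\cN$ is closed under $\DD$. A complex $\cG$ lies in $\cN$ if and
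only if $p_*(\cL^\vee\otimes\cG)=0$ for all open $U\subset B$ and all local
systems $\cL$ on $X_U$. Moreover, $\cN_Z\subset\cK(X_Z)$ for closed $Z$.
\end{lemma}
\begin{proof}
A local system on $X_b$ extends to $X_U$ for suitable $U$. By proper base
change, $\cG\in\cN$ thus means that $p_*(\cL\otimes\cG)=0$ for all $U$ and
$\cL$. Proper base change also gives the last assertion. Since $\cG$ is
constructible,
\[ p_*(\cL^\vee\otimes\cG)=p_*\mathcal{H}om(\cL,\cG)=\DD\,p_*(\cL\otimes\DD\cG), \]
and a complex vanishes if its Verdier dual does. Hence the stated condition on
$\cG$ is equivalent to $\DD\cG\in\cN$. It follows from $\cG\in\cN$, so $\cN$ is
closed under $\DD$. Biduality finishes the proof.
\end{proof}

In particular, $\cK(Y)$ is closed under $\DD$, and we can form
\[ \alpha_Y:W(Y)\longrightarrow W^\pi(Y):=\bL(\cD(Y)/\cK(Y)). \]
In the language of $(\Q,K)$-modules, $\alpha_Y$ passes from locally to globally
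Poincar\'e complexes. For connected $Y$, Ranicki's algebraic $\pi$-$\pi$
theorem identifies $\pi_*W^\pi(Y)$ naturally with $L_*(\Q[\pi_1Y])$, and
$\alpha_Y$ with the \emph{assembly map}. See \cite[\S\S9--10]{ranicki}, and
\cite{woolf,lurie} for the translation into sheaves. Thus $W^\pi$ is a homotopy
functor, and $\alpha_Y$ factors through $H_*(B\pi_1Y;\LL)$. The map
$L_*(\Z\Gamma)\to L_*(\Q\Gamma)$ is an isomorphism away from $2$
\cite[p.~376]{ranickiexact}. So for aspherical $Y$, rational injectivity of
$\alpha_Y$ is the Novikov conjecture for $\pi_1Y$.

We call $Y$ \emph{rigid} if $\alpha_Y$ is an equivalence, that is, if
$\bL(\cK(Y))\simeq0$. This holds if the components of $Y$ are aspherical and
their fundamental groups satisfy the Farrell--Jones conjecture in $L$-theory
and lower $K$-theory. Hyperbolic and CAT(0) groups do so \cite{bl}.

For a quasifibration $p:X\to B$, the functors $\sigma\mapsto W(X_\sigma)$ and
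$\sigma\mapsto W^\pi(X_\sigma)$ invert all face inclusions. They are therefore
local systems of spectra $\bW_p$ and $\bW^\pi_p$ on $B$. They arise by applying
homotopy functors to the fibers, so they depend only on the fiber homotopy type
and commute with base change. The \emph{fiberwise assembly map} is
$\alpha:\bW_p\to\bW^\pi_p$. We denote its colimit by
\[ A_p:W(X)\simeq\colim_B\bW_p\longrightarrow\colim_B\bW^\pi_p . \]

\section{Pullback of Self-Dual Sheaves}\label{sec.pullback}

Let $p:X\to B$ be an oriented quasifibration of fiber dimension $d$. The
natural $C_2$-equivariant map
\[ \Gamma(X;p^*\cF\otimes p^*\cF)=\Gamma(B;\cF\otimes\cF\otimes p_*\Q)
\xrightarrow{\ \int_p\ }\Gamma(B;\cF\otimes\cF)[-d] \]
makes $p^*$ a hermitian functor $(\cD(B),Q_B)\to(\cD(X),Q_X[-d])$. Its failure
to preserve duality is measured by the associated morphism
\[ \theta_\cF:p^*\DD\cF\longrightarrow(\DD p^*\cF)[-d]. \]

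\begin{prop}\label{prop.cone}
The cone of $\theta_\cF$ lies in $\cN$. If $\cF\in\cD_K(B)$, then it is
supported on the critical set relative to $K$.
\end{prop}
\begin{proof}
Let $\cL$ be a local system on $X_U$. By (Q2), $p_*\cL$ and $p_*\cL^\vee$ are
locally constant. The projection formula gives
\begin{align*}
p_*(\cL^\vee\otimes p^*\DD\cF)&=p_*\cL^\vee\otimes\DD\cF,\\
p_*(\cL^\vee\otimes\DD p^*\cF)&=\DD(p_*\cL\otimes\cF)=(p_*\cL)^\vee\otimes\DD\cF.
\end{align*}
Under these identifications, $\theta_\cF$ induces the identity of $\DD\cF$
tensored with the adjoint of
\[ p_*\cL^\vee\otimes p_*\cL\longrightarrow p_*\Q\xrightarrow{\ \int_p\ }\Q[-d]. \]
On stalks, this adjoint is the map
$H^i(X_b;\cL^\vee)\to H^{d-i}(X_b;\cL)^\vee$. It is an isomorphism by
Poincar\'e duality for $X_b$. Now Lemma \ref{lem.null} applies.

The category $\cD_K(B)$ is generated by the constant sheaves $\Q_\sigma$ on
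closed simplices. For these, $\theta$ is a shift of \eqref{equ.localpd}.
\end{proof}

\begin{prop}\label{prop.ic}
If $p$ is a stratified quasifibration, then $X$ is a Witt space with
orientation $p^![B]$, and $IC_X\cong p^*IC_B$ as Poincar\'e objects.
\end{prop}
\begin{proof}
Let $\cG$ be the cone of $\theta_{IC_B}$. It is constructible for the given
stratification of $X$, because Verdier duality preserves this property. Each
fiber $X_b$ lies in one of the sets $X_S$, so $\cG|_{X_b}$ has locally constant
cohomology sheaves. Suppose that $\mathcal H$ is the lowest nonzero one, in
degree $j$. Then
\[ H^j(X_b;\mathcal H^\vee\otimes\cG)=\operatorname{End}(\mathcal H)\ne0, \]
contrary to $\cG\in\cN$. Hence $\cG=0$, and $p^*IC_B$ is a Poincar\'e object of
dimension $n+d$.

This object is constant on the top stratum. It satisfies the stalk conditions
for the lower middle perversity, since $S$ and $X_S$ have the same codimension.
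By self-duality it satisfies the costalk conditions for the upper middle
perversity. It thus satisfies the axioms of \cite{gm} for both middle
perversities. This proves the Witt condition and identifies $p^*IC_B$ with
$IC_X$.

On the top stratum the pairing is given by $p^![B]$. If $U$ is an open ball in
the top stratum of $B$ and $b\in U$, then $H^{n+d}_c(X_U;\Z)\cong H^d(X_b;\Z)$,
and $p^![B]$ corresponds to $[X_b]$. So $p^![B]$ restricts to a generator on
each component of $X_U$, and is an orientation.
\end{proof}

For a subcomplex $Z\subset B$, put $R(Z)=\bL(\cD(X_Z)/\cN_Z)$. By
Proposition \ref{prop.cone}, $p^*$ becomes a Poincar\'e functor in the quotient.
It induces maps $\Sigma^dW(Z)\to R(Z)$. They are natural in $Z$, being
restrictions of a single functor. Since $\cN_\sigma\subset\cK(X_\sigma)$, we
obtain a map of local systems
\[ s_p:\Sigma^d\LL\simeq\Sigma^dW(\sigma)\longrightarrow R(\sigma)
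\longrightarrow W^\pi(X_\sigma). \]
This is the family of symmetric signatures of the fibers. We also write $s_p$
for its colimit $\Sigma^dW(B)\to\colim\bW^\pi_p$.

\begin{thm}\label{thm.assembled}
Let $p:X\to B$ be a stratified quasifibration, with arbitrary fiber. Then
\[ A_p[X]_W=s_p[B]_W . \]
If $p':X'\to B$ is another one and $h:X\to X'$ is a fiber homotopy equivalence,
then $A_{p'}h_*[X]_W=A_{p'}[X']_W$.
\end{thm}
\begin{proof}
By Lemma \ref{lem.excision}, $R(B)\simeq\colim R(\sigma)$. Hence $A_p$ and
$s_p$ both factor through the same map $R(B)\to\colim\bW^\pi_p$. By
Proposition \ref{prop.ic}, $[X]_W$ and $[B]_W$ have the same image in
$\pi_{n+d}R(B)$. This proves the first statement.

Next let $\tilde p:\tilde X\to B$ be an oriented quasifibration, not
necessarily stratified. Let $k:X\to\tilde X$ satisfy $\tilde pk=p$ and be an
orientation preserving equivalence on all fibers. The unit
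$\tilde p^*IC_B\to k_*p^*IC_B$ respects the pairings, and its cone lies in
$\cN(\tilde p)$ by proper base change. These two Poincar\'e objects are thus
isometric modulo $\cN(\tilde p)$, and the argument above gives
\begin{equation}\label{equ.strict}
A_{\tilde p}k_*[X]_W=s_{\tilde p}[B]_W .
\end{equation}

Using (Q2), deform $h$ simplex by simplex to a semialgebraic map with
$h(X_\sigma)\subset X'_\sigma$. Let
$\tilde X=\bigcup X'_\sigma\times\sigma$, with $\tilde p$ the second
projection. Its fiber over $b$ is the preimage under $p'$ of the closed star of
the carrier of $b$. Therefore
\[ k=(h,p):X\to\tilde X,\qquad k'=(\mathrm{id},p'):X'\to\tilde X \]
are equivalences on all fibers, and $\tilde p$ is a quasifibration by (Q1).
Moreover $k\simeq k'h$ by a linear homotopy. Apply \eqref{equ.strict} to $k$
and $k'$. Since $k'$ induces an equivalence
$\bW^\pi_{p'}\simeq\bW^\pi_{\tilde p}$, the second statement follows.
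\end{proof}

\section{The Fundamental Class in L-Homology}\label{sec.integral}

We now lift the formula through the assembly map.

\begin{thm}\label{thm.integral}
Let $p:X\to B$ be a stratified quasifibration and $K$ a triangulation of $B$.
Let $C\subset X$ be a closed semialgebraic set containing the critical set.
Assume that every $C_\sigma=C\cap X_\sigma$ is rigid and that its components
are $\pi_1$-injective in $X_\sigma$. Then there is a map of local systems
$\tau:\Sigma^d\LL\to\bW_p$ whose colimit
\[ p^!_W:W_*(B)\longrightarrow W_{*+d}(X) \]
satisfies $p^!_W[B]_W=[X]_W$.
\end{thm}
\begin{proof}
Let $\cA\subset\cN$ consist of the objects supported on $C$. It satisfies the
hypotheses of Lemma \ref{lem.excision}. Put $R_C(Z)=\bL(\cD(X_Z)/\cA_Z)$. By
Proposition \ref{prop.cone}, $p^*$ induces natural maps
\[ \Sigma^d\bL(\cD_K(Z))\longrightarrow R_C(Z). \]

We claim that $\cA_\sigma\subset\cK(C_\sigma)$. Let $\cG\in\cA_\sigma$, and let
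$\cL$ be a local system on a component $C'$ of $C_\sigma$. By
$\pi_1$-injectivity, $\cL$ is a direct summand of the restriction of the
induced local system $\cL'$ on $X_\sigma$. Hence $\Gamma(C';\cL\otimes\cG)$ is
a summand of $\Gamma(X_\sigma;\cL'\otimes\cG)$, which vanishes by
Lemma \ref{lem.null}. This proves the claim.

We obtain maps, natural in $\sigma$,
\[ R_C(\sigma)\longrightarrow\bL\big(\cD(X_\sigma)/\cK(C_\sigma)\big)
\xleftarrow{\ \simeq\ }W(X_\sigma). \]
The second one is an equivalence because $C_\sigma$ is rigid. Together they
define a natural retraction $\rho$ of $W(X_\sigma)\to R_C(\sigma)$. Let $\tau$
be the composition
\[ \Sigma^d\LL\simeq\Sigma^d\bL(\cD_K(\sigma))\longrightarrow R_C(\sigma)
\xrightarrow{\ \rho\ }W(X_\sigma). \]
By Lemma \ref{lem.excision}, the colimit of $\rho$ is a retraction of
$W(X)\to R_C(B)$. We have $IC_B\in\cD_K(B)$, and by Proposition \ref{prop.ic}
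the classes $[B]_W$ and $[X]_W$ have the same image in $\pi_{n+d}R_C(B)$.
Applying the retraction gives the result.
\end{proof}

The theorem applies to all block bundles, with $C=\varnothing$, and to all
stratified quasifibrations with rigid fiber, with $C=X$. In the latter case we
can also draw a conclusion about the classes $[-]_\LL$ of \cite{blm} and the
transfer of \cite{banagl}. The argument passes through Witt bordism, and needs
no integral comparison of $[-]_\LL$ with $[-]_W$.

\begin{cor}\label{cor.witt}
Let $p:X\to B$ be a stratified quasifibration with rigid fiber. Let
$h:X\to E$ be a fiber homotopy equivalence to an oriented PL block bundle $\xi$
over $B$ with closed manifold fiber. Then
\[ h_*[X]_\Witt=\xi^![B]_\Witt,\qquad h_*[X]_\LL=\xi^![B]_\LL . \]
\end{cor}
\begin{proof}
Fiberwise assembly is an equivalence, so $h_*[X]_W=[E]_W$ by
Theorem \ref{thm.assembled}. The relative theory of
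$\Omega^\Witt_*(-)\to W_*(-)$ has coefficients in degrees $\le0$. Since
$\dim E=n+d$, it vanishes on $E$ in degree $n+d+1$. Hence
$\Omega^\Witt_{n+d}(E)\to W_{n+d}(E)$ is injective, and
$h_*[X]_\Witt=[E]_\Witt$. The class $[-]_\LL$ is the image of $[-]_\Witt$ under
a natural transformation, so $h_*[X]_\LL=[E]_\LL$ as well. Finally, $\xi^!$
sends either fundamental class of $B$ to that of $E$
\cite[\S\S6--7]{banagl}.
\end{proof}

\section{The Transfer Formula for the L-Class}\label{sec.lclass}

In this section all spectra are rationalized, and maps are $\Lambda$-linear.
Thus $\bW_p$ is the local system of chain complexes $C_*(X_b;\Lambda)$. The
orientation is a section $\mu$ of $\bW_p$ of degree $d$, whose colimit is
$p^!$. Cap product with $\mu$ gives the fiberwise Poincar\'e duality
\begin{equation}\label{equ.fpd}
\Sigma^d\bW_p^\vee\simeq\bW_p .
\end{equation}

\begin{lemma}\label{lem.split}
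For an oriented quasifibration $p:X\to B$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\alpha:\bW_p\to\bW^\pi_p$ has a retraction.
\item[(b)] For every base change $q$ of $p$, the map $A_q$ is injective on
homotopy groups.
\item[(c)] This is so for the base change $q:X\times_BX\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the implication from (c) to (a) needs an argument. Computing a colimit
over $X$ first along the fibers of $p$, we identify the map $A_q$ in (c) with
$\colim_B(\alpha\otimes_\Lambda\bW_p)$. By \eqref{equ.fpd},
$\colim_B(\alpha\otimes_\Lambda\bW_p^\vee)$ is then injective on homotopy
groups. The stalks of $\bW_p$ are finite dimensional over $\Lambda$, so every
local system $\mathbf M$ satisfies
\[ \hom(\mathbf M,\bW_p)\simeq
\big(\colim_B\mathbf M\otimes_\Lambda\bW_p^\vee\big)^\vee . \]
Since $\Lambda$ is a graded field, it follows that
$\alpha^*:\pi_0\hom(\bW^\pi_p,\bW_p)\to\pi_0\hom(\bW_p,\bW_p)$ is onto. A
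preimage of the identity is a retraction.
\end{proof}

If these conditions hold, we say that $p$ has \emph{split assembly}.

\begin{thm}\label{thm.lclass}
Let $p:X\to B$ be a stratified quasifibration that satisfies the hypotheses of
Theorem \ref{thm.integral} or has split assembly. Then there is a class
$\ell\in H^{4*}(X;\Q)$ with constant term $1$ such that
\[ p^!L_*(B)=\ell\cap L_*(X). \]
For a block bundle $\xi$, the class obtained with $C=\varnothing$ is
$L^*(\nu_\xi)$.
\end{thm}
\begin{proof}
In both cases there is a map $\tau:\Sigma^d\Lambda\to\bW_p$ whose colimit sends
$[B]_W$ to $[X]_W$. In the first case it is given by
Theorem \ref{thm.integral}. In the second, compose $s_p$ with a retraction and
use Theorem \ref{thm.assembled}.

Now $\tau$ is a section of $\bW_p$ of degree $d$. By \eqref{equ.fpd} it equals
$c\cap\mu$ for a unique class
\[ c\in\pi_0\lim_B\bW_p^\vee=\bigoplus_iH^{4i}(X)\,t^i . \]
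The colimit of $\tau$ is therefore $y\mapsto c\cap p^!y$. Using
\eqref{equ.lclass} and setting $t=1$, we get $L_*(X)=c\cap p^!L_*(B)$. In the
top degree this reads $[X]=c_0\,p^![B]$, so $c_0=1$. Take $\ell=c^{-1}$.

For $C=\varnothing$, the construction of $\tau$ makes sense over any base and
commutes with restriction to subcomplexes. Given a block bundle $\xi$, embed
$B$ as a retract of a closed oriented PL manifold $M$, the double of a regular
neighborhood in Euclidean space. Extend $\xi$ over $M$. It suffices to identify
$c$ for the extension, whose total space $E$ is a manifold. There, Poincar\'e
duality gives $c=L^*(E)\cdot p^*L^*(M)^{-1}$. This is $L^*(\nu_\xi)^{-1}$,
because $TE\oplus\nu_\xi$ is stably $p^*TM$.
\end{proof}

\section{Quasifibrations Violating the Formula}\label{sec.failure}

\begin{thm}\label{thm.failure}
Let $\xi$ be an oriented PL block bundle with closed manifold fiber over a
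compact polyhedron $T$. Suppose that $\xi$ does not have split assembly. Then
there are a closed oriented PL manifold $M$, a map $M\to T$, an
odd-dimensional product of two spheres $N$, and a stratified quasifibration
\[ p:X\longrightarrow B=M\times\Sigma N, \]
fiber homotopy equivalent to the pullback of $\xi$, such that
\eqref{equ.main} holds for no $\ell\in H^*(X;\Q)$. If $T$ is a point, then $M$
can be taken to be a point.
\end{thm}

By Lemma \ref{lem.split}, the fiberwise assembly map $A$ has a rational kernel
for the pullback of $\xi$ to some compact polyhedron. If $T$ is a point, this
is so over the point itself, as $\Lambda$ is a graded field. Otherwise, embed
the polyhedron as a retract of a closed oriented PL manifold $M$ and pull back
along the retraction. The kernel persists by naturality. Fix a triangulation
$K$ of $M$, and let $E$ be the total space over $M$. It is a closed oriented
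manifold, of dimension $e$ say, with blocks $E_\sigma$.

\begin{lemma}\label{lem.surgery}
For some $a\ge6$ there are a closed oriented PL manifold $V$, a degree one PL
map $f:V\to E\times S^a$ and a map $u:V\to S^a$ with the following properties.
Write $g=\pr_E\circ f$ and $V_\sigma=g^{-1}(E_\sigma)$.
\begin{enumerate}
\item[(a)] The map $f$ is transverse to the blocks, and each
$V_\sigma\to E_\sigma\times S^a$ is a simple homotopy equivalence.
\item[(b)] For all $\sigma$ and $z\in S^a$, the map
$g:V_\sigma\cap u^{-1}(z)\to E_\sigma$ is a homotopy equivalence.
\item[(c)] $g_*L_*(V)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By periodicity, we may choose a nonzero element $y$ of the rational kernel of
$A$ in degree $e+a$, with $a\ge6$. Consider PL normal maps $V'\to E\times D^a$
that are homeomorphisms on the boundary. Gluing on a copy of $E\times D^a$
gives normal maps $f:V\to E\times S^a$. Put
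\[ \delta(f)=(\pr_E\circ f)_*[V]_W\in W_{e+a}(E)\otimes\Q . \]
The difference of $L$-classes identifies $G/PL$ rationally with
$\prod_{i>0}K(\Q,4i)$, and $\pr_{E*}L_*(E\times S^a)=0$. By Poincar\'e duality,
$\delta$ is therefore an isomorphism
\[ [(E\times D^a)/\partial,\,G/PL]\otimes\Q\ \cong\ W_{e+a}(E)\otimes\Q . \]

We use surgery on block bundles in the following form; see \cite{quinn} and
\cite[\S5.1]{ww}. Make $f$ transverse to the blocks. The resulting surgery
problems define a class $\Theta(f)$ in degree $-d-a$ of the cohomology of $M$,
with twisted coefficients in the simple quadratic $L$-spectra of the groupoids
$\Pi_1E_\sigma$. This class is additive in $f$. If it vanishes, then $f$ is
normally cobordant, relative to the glued-on copy of $E\times D^a$, to a simple
homotopy equivalence over every block. For $M$ a point, this is the ordinary
surgery sequence of $E\times D^a$.

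Symmetrization, change of decoration and passage from $\Z$ to $\Q$ identify
these coefficients rationally with $\bW^\pi$. The symmetrization of a surgery
obstruction is the difference of the symmetric signatures of source and target
\cite[\S\S16--18]{ranicki}, and the blocks $E_\sigma\times S^a$ bound
compatibly. So $\Theta(f)$ becomes the family of symmetric signatures of the
maps $V_\sigma\to E_\sigma$. In our notation, this family is
\[ \Sigma^{d+a}\LL\simeq\Sigma^{d+a}\bL(\cD_K(\sigma))\longrightarrow
W(V_\sigma)\longrightarrow W^\pi(E_\sigma). \]
Here the first arrow pulls back sheaves, and preserves duality because the
$V_\sigma$ are manifolds. It takes the constant sheaf on $M$ to that on $V$, so
the colimit of the family sends $[M]_W$ to $A\delta(f)$. Evaluation on $[M]_W$
is the Poincar\'e duality isomorphism of $M$. Consequently, $\Theta(f)$ is
torsion if and only if $A\delta(f)=0$.

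A nonzero multiple of $y$ is thus $\delta(f)$ for some $f$ with $\Theta(f)=0$.
After surgery we have (a) and (c). Let $u$ be the projection to
$D^a/\partial D^a=S^a$ on the glued-on copy of $E\times D^a$, and constant on
$V'$. Then $V_\sigma\cap u^{-1}(z)$ is either a copy of $E_\sigma$ or the block
$V'_\sigma$. This gives (b).
\end{proof}

The next lemma is a blockwise form of Mazur's theorem.

\begin{lemma}\label{lem.mazur}
For all large $k$, the manifold $P=V\times S^{k-1}$ admits a PL fiber bundle
projection $v:P\to E$ with closed manifold fiber, such that
$v^{-1}(E_\sigma)=V_\sigma\times S^{k-1}$ and $v$ is blockwise homotopic to
$g\circ\pr_V$.
\end{lemma}
\begin{proof}
By general position, a blockwise homotopy inverse of $f$ is blockwise homotopic
to a PL embedding $E\times S^a\to V\times\operatorname{int}D^k$. Induction over
$\sigma$ and \cite[Theorem 4.3]{rs} provide a normal block bundle compatible
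with the blocks $V_\sigma\times D^k$; compare \cite[\S2]{banagl}. A PL disc
block bundle is stably a locally trivial PL disc bundle. After enlarging $k$,
we may assume that the normal bundle is such a bundle $\eta$.

By Lemma \ref{lem.surgery}(a), the complement of the open disc bundle is a
relative $s$-cobordism over each $\sigma$. By induction and the $s$-cobordism
theorem, it is blockwise a product. Hence $V\times D^k$ is blockwise
homeomorphic to the disc bundle of $\eta$, and $P$ to its sphere bundle. Let
$v$ be the composition $P\to E\times S^a\to E$ of two PL bundle projections.
The projection of the disc bundle is a blockwise homotopy inverse of the
embedding, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.failure}]
Choose $k$ so that $N=S^a\times S^{k-1}$ has odd dimension. Then
$B=M\times\Sigma N$ is a Witt space. Let $w=u\times\mathrm{id}:P\to N$, and let
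$N'$ be the fiber of $v$. As in Example \ref{ex.milnor}, form the double
mapping cylinder
\[ Y=E\cup_v(P\times[0,1])\cup_vE . \]
It is a fiber bundle $\bar v:Y\to E$ with fiber $\Sigma N'$, and $w$ induces a
map $\bar w:Y\to\Sigma N$. By Lemmas \ref{lem.surgery}(b) and \ref{lem.mazur},
the restriction
\begin{equation}\label{equ.fibers}
\bar v:\ \bar v^{-1}(E_\sigma)\cap\bar w^{-1}(z)\longrightarrow E_\sigma
\end{equation}
is a homotopy equivalence for all $\sigma$ and all $z\in\Sigma N$. At the two
suspension points it is the identity.

With $r:\widehat E\to M$ as in Lemma \ref{lem.hat}, define
\[ X=\widehat E\times_EY,\qquad p(x,y)=(r(x),\bar w(y))\in M\times\Sigma N . \]
The map $X\to\widehat E\times\Sigma N$, $(x,y)\mapsto(x,\bar w(y))$, lies over
$B$ and restricts on each fiber to one of the maps \eqref{equ.fibers}. By (Q1),
$p$ is a quasifibration, fiber homotopy equivalent to the pullback of $\xi$. We
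orient it accordingly.

The singular set of $B$ consists of two copies of $M$, whose preimages are two
copies of $\widehat E$. The preimage of the top stratum is
$\widehat P\times(0,1)$, where $\widehat P=\widehat E\times_EP$. These sets
stratify $X$, because $X$ is a $\Sigma N'$-bundle over the manifold
$\widehat E$. They have the required dimensions, so $p$ is stratified. By
Lemma \ref{lem.hat} and homotopy invariance of bundles, $\widehat P\to P$ is
homotopic to a PL homeomorphism. We use it to identify the cohomology and the
$L$-classes of these two manifolds.

Suppose that $p^!L_*(B)=\ell\cap L_*(X)$. Restrict this equation to the
Borel--Moore homology of the top stratum and apply Poincar\'e duality. Since
$L^*(N)=1$, we obtain
\[ (\pr_M\circ p)^*L^*(M)=\ell\cdot L^*(P)\quad\text{in }H^*(P). \]
In particular $\ell|_P$ has constant term $1$. The inclusion
$\widehat P\subset X$ can be pushed into one end of the mapping cylinder. Hence
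both $\ell|_P$ and the left hand side lie in the subring $v^*H^*(E)$. It
follows that $L^*(P)=v^*\beta$ for some $\beta\in H^*(E)$. Restriction to
$V\times\mathrm{pt}$ gives $L^*(V)=g^*\beta$. But then
\[ g_*L_*(V)=\beta\cap g_*[V]=\beta\cap\pr_{E*}[E\times S^a]=0, \]
contradicting Lemma \ref{lem.surgery}(c).
\end{proof}

\begin{example}\label{ex.spheres}
For spheres, no surgery is needed. Let $d\ge5$. Since $\pi_4(BG)$ is finite,
there is a fiber homotopically trivial vector bundle of rank $d+1$ over $S^4$
with $p_1\ne0$. Let $u:V\to S^4$ be its sphere bundle and
$f:V\to S^d\times S^4$ a trivialization. Conditions (a)--(c) of
Lemma \ref{lem.surgery} hold with $M$ a point, $E=S^d$ and $a=4$, and only
these were used afterwards. We obtain a stratified quasifibration
$p:X\to\Sigma(S^4\times S^{k-1})$. All of its point inverses are $d$-spheres,
and it is a fiber bundle over each stratum. Yet no class $\ell$ satisfies
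\eqref{equ.main}.
\end{example}

\section{The Criterion and Aspherical Fibers}\label{sec.criterion}

\begin{thm}\label{thm.criterion}
Let $\xi$ be an oriented PL block bundle with closed manifold fiber over a
compact polyhedron $T$. Consider all stratified quasifibrations $p:X\to B$
equipped with a fiber homotopy equivalence $h$ to a pullback $j^*\xi$, where
$j:B\to T$. The following are equivalent.
\begin{enumerate}
\item All of them satisfy $p^!L_*(B)=h^*L^*(\nu_{j^*\xi})\cap L_*(X)$.
\item Each of them satisfies \eqref{equ.main} for some $\ell$.
\item The block bundle $\xi$ has split assembly.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm.failure}.
Assume (3), and let $E$ be the total space of $j^*\xi$. The map $A_{j^*\xi}$ is
rationally injective, so Theorem \ref{thm.assembled} gives $h_*L_*(X)=L_*(E)$.
By Theorem \ref{thm.lclass} for the block bundle $j^*\xi$,
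\[ h_*p^!L_*(B)=(j^*\xi)^!L_*(B)=L^*(\nu_{j^*\xi})\cap h_*L_*(X). \]
As $h_*$ is an isomorphism, (1) follows.
\end{proof}

\begin{cor}\label{cor.trivial}
Let $F$ be a closed connected oriented PL manifold. Formula \eqref{equ.main}
holds for all stratified quasifibrations that are fiber homotopy equivalent to
a product with $F$ if and only if $\alpha_F$ is rationally injective. If
$H_*(F)\to H_*(B\pi_1F)$ is not injective, for instance if $F$ is simply
connected of positive dimension, then the formula fails over a base with only
two singular points.
\end{cor}
\begin{proof}
Take $T$ to be a point in Theorems \ref{thm.criterion} and \ref{thm.failure},
and recall that $\alpha_F$ factors through the homology of $B\pi_1F$.
\end{proof}

\begin{cor}\label{cor.novikov}
The following are equivalent.
\begin{enumerate}
\item Every stratified quasifibration with aspherical fiber satisfies
\eqref{equ.main} for some $\ell$.
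\item The Novikov conjecture holds for all groups with finite classifying
space.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (2). By Theorem \ref{thm.lclass} and Lemma \ref{lem.split}, it suffices
to show that $A_q$ is rationally injective for every quasifibration $q:X\to Y$
with aspherical fiber and connected base. Maunder's form of the Kan--Thurston
theorem \cite{maunder} gives a finite aspherical complex $Y'$ and a map
$Y'\to Y$ inducing isomorphisms on homology with all local coefficients. Let
$q':X'\to Y'$ be the base change. By the Atiyah--Hirzebruch spectral sequence,
the colimits of $\bW_q$ and $\bW^\pi_q$ do not change under this base change.
So $A_q$ is identified with $A_{q'}$. The finite complex $X'$ is aspherical,
and $\alpha_{X'}$ factors through $A_{q'}$. By (2), $\alpha_{X'}$ is rationally
injective, and hence so is $A_{q'}$.

Assume (1). By Corollary \ref{cor.trivial}, $\alpha_F$ is rationally injective
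for every closed oriented aspherical PL manifold $F$. Davis's reflection group
trick \cite[Chapter 11]{davis} shows that every finite aspherical complex $Y$
is a retract of such an $F$. By naturality, $\alpha_Y$ is rationally injective.
\end{proof}

\end{document}
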